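\documentclass[preprint,nofootinbib,prd,tightenlines,amsmath]{revtex4}

\usepackage{bm}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\newcommand{\crossed}[1]{#1\hspace{-.5em}\slash}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\De}{\Delta\epsilon}
\allowdisplaybreaks

\begin{document}

\title{Radiative-Recoil Corrections to Hyperfine Splitting:\\ Lepton Loops in the Muon Factor in Closed Form\\ and to Second Order in the Mass Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-loop radiative-recoil corrections to muonium hyperfine splitting that contain a lepton loop in the radiative photon on the muon line. For an arbitrary polarization operator they reduce to a single integral with an explicit dilogarithmic kernel. This gives closed forms for the nonlogarithmic electron-loop and muon-loop coefficients of order $\alpha^3(m/M)E_F$, known until now only numerically. The electron-loop coefficient is $12.222152\ldots$ and replaces the value $12.227(2)$. We also obtain the tau-loop contribution and the correction of order $\alpha^3(m/M)^2E_F$ due to these diagrams. The latter is enhanced by $\pi^2\ln(M/m)$ and is about two hundred times larger than the numerical uncertainty of the earlier result.
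\end{abstract}

\maketitle

\section{Introduction. Lepton Loops in the Muon Factor\label{intro}}

Three-loop radiative-recoil corrections are needed for the theory of hyperfine splitting (HFS) in muonium at the level of a few hertz (see \cite{book,accuracy} for reviews). We consider the two-photon exchange diagrams with one radiative photon on the muon line and a polarization operator in this photon. There are three types of them, with a self-energy, a vertex correction, and a spanning photon. Their sum is written as
\beq\label{norm}
\Delta E=\De\,\frac{\alpha(Z^2\alpha)(Z\alpha)}{\pi^3}\frac mM E_F,\qquad E_F=\frac83(Z\alpha)^4\frac{m_r^3}{mM}.
\eeq
Here $m$, $M$ and $m_r$ are the electron, muon and reduced masses, and $Z=1$ labels the muon charge. For a muon loop the first $\alpha$ becomes $Z^2\alpha$.

Eides and Shelyuto \cite{es09} calculated the electron-loop and muon-loop contributions at leading order in $r=m/M$,
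\beq\label{old}
\De_e=\Bigl(3\zeta(3)-2\pi^2\ln2+\frac{13}4\Bigr)\ln\frac Mm+12.227(2),\qquad \De_\mu=-0.9307 .
\eeq
The two constants came from numerical evaluation of three- and four-dimensional integrals, and to our knowledge they have not been improved. Later work completed the other diagrams with closed lepton loops \cite{es14} and treated hadronic insertions of this order \cite{ske}. Corrections to the electron line are now known numerically for any mass ratio \cite{es15,adkins}. Below we calculate both constants in \eq{old} analytically and add the next term of the expansion in $r$.

We set $M=1$ and first give the radiative photon a mass $\lambda$, as in \cite{es09}. The external particles are on the mass shell and at rest. Let $k$ be the exchanged momentum, $K=-k^2$, and $k_0=ik_4$. All integration measures are Euclidean. In units of $(Z^2\alpha)(Z\alpha)rE_F/\pi^2$ the contribution to HFS is
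\beq\label{start}
\De(\lambda)=2\int\frac{d^4k}{\pi^2}\frac{T(k,\lambda)}{K(K^2+4r^2k_4^2)} ,
\eeq
where $T$, given explicitly in Section~\ref{kernel}, is the one-loop muon factor contracted with the numerator of the electron line. Only its part even in $k$ contributes. The anomalous magnetic moment is subtracted from $T$. By the generalized low-energy theorem \cite{eks}, the even part of $T$ is then $O(k^4)$ for $k\to0$ at fixed $\lambda>0$, two powers softer than the skeleton factor. A loop of a lepton with mass $m_f$ gives
\beq\label{disp}
\De_f=\int_0^1dv\,\frac{v^2(1-v^2/3)}{1-v^2}\,\De(\lambda),\qquad \lambda^2=\frac{4m_f^2}{1-v^2}.
\eeq
Following \cite{egs98}, we split \eq{start} identically as $\De=\De^h+\De^s$, where
\beq\label{split}
\De^h(\lambda)=2\int\frac{d^4k}{\pi^2}\frac{T}{K^3},\qquad
\De^s(\lambda)=-2\int\frac{d^4k}{\pi^2}\frac{T}{K^3}\,\frac{4r^2k_4^2}{K^2+4r^2k_4^2}.
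\eeq
The hard part $\De^h$ is the quantity considered in \cite{es09}. We calculate it exactly in $\lambda$. The soft part $\De^s$ vanishes at $r=0$, and we find its leading term by expansion by regions \cite{bs}.

The order of integrations is what makes the hard part tractable. We integrate over the exchanged momentum first, then over the direction of the radiative photon momentum, and keep the virtuality of this photon to the end. Such angular averages \cite{lr} and space-like kernels \cite{lpr,blp} are familiar from the theory of the anomalous magnetic moment.

\section{Analytic Calculation of the Kernel\label{kernel}}

Let $p=(1,\bm0)$ be the muon momentum, $l$ the momentum of the radiative photon, and $P=p+l$. We use the invariants
\begin{gather}
L=-l^2,\qquad \omega=pk,\qquad u=Pk,\qquad D=1-P^2,\qquad D_1=K-2\omega,\nonumber\\
D_2=K-2u+D,\qquad E=pP=\tfrac12(L+2-D),\qquad R=E^2-1+D .
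\end{gather}
The muon propagators with denominators $D$, $D_1$, $D_2$ have numerators $B_0=\crossed P+1$, $B_1=\crossed p+\crossed k+1$, $B_2=\crossed P+\crossed k+1$.

For any $r$, the spin-dependent part of the electron numerator is proportional to $e^{\mu\nu}\propto\varepsilon^{\mu\nu\alpha\beta}k_\alpha n_\beta$, where $n$ is the spin vector. We normalize it by $e^{\mu\nu}\gamma_\mu\gamma_\nu=\frac12\gamma_5[\crossed k,\crossed n]$ and define
\beq
V[X]=e^{\mu\nu}\gamma_\mu X\gamma_\nu,\qquad
\langle X\rangle=\sum_n\tfrac14{\rm Tr}\bigl[(\crossed p+1)\gamma_5\crossed nX\bigr],\qquad
\sum_nn^\alpha n^\beta=p^\alpha p^\beta-g^{\alpha\beta}.
\eeq
Then $\langle V[1]\rangle=-3\omega$ and $\langle V[\crossed a]\rangle=2ka+\omega\,pa$. The skeleton factor is
\beq
T_0=-\frac{N_0}{D_1},\qquad N_0=\langle V[B_1]\rangle=\omega^2-2K .
\eeq
In the Feynman gauge the one-loop factor is
\beq\label{T}
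T=\frac14\int\frac{d^4l}{\pi^2}\frac{F}{L+\lambda^2}-T_\kappa,\qquad
F=\frac{N_\Sigma}{D_1^2D_2}+\frac{2N_\Lambda}{DD_1D_2}+\frac{N_\Xi}{D^2D_2}+F_{ct},
\eeq
with the self-energy, vertex and spanning photon numerators
\begin{align}
N_\Sigma&=\langle V[B_1\gamma^\rho B_2\gamma_\rho B_1]\rangle=2(2-L+D_2)N_0-2D_1\bigl[2u+(E-6)\omega\bigr],\nonumber\\
N_\Lambda&=\langle\gamma^\rho B_0V[B_2\gamma_\rho B_1]\rangle\nonumber\\
&=2K(R-6E+2)+4(E-3)u\omega+2u^2-2\omega^2+4u(\omega^2-K)+2E\omega K,\label{num}\\
N_\Xi&=\langle\gamma^\rho B_0V[B_2]B_0\gamma_\rho\rangle=2(2-D)N_0-2D(2u+E\omega)+4(u^2-Eu\omega-RK).\nonumber
\end{align}
The mass and wave function counterterms are kept under the integral over $l$,
\beq
F_{ct}=-\frac{2-L+D}{D}\,\frac{2N_0+3\omega D_1}{D_1^2}-\biggl[\frac{4-(L-D)^2}{D^2}-\frac2D\biggr]\frac{N_0}{D_1}.
\eeq
Finally, $T_\kappa$ is the skeleton factor with a Pauli term in one of its vertices. Up to a term odd in $k$,
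\beq\label{kappa}
T_\kappa=\kappa\,\frac{2K-4\omega^2}{D_1},\qquad \kappa=\int_0^1\frac{dx\,x^2(1-x)}{x^2+\lambda^2(1-x)}.
\eeq

Separate terms of $T$ give integrals that diverge at small $k$. We insert a factor $K^\delta$ and continue analytically in $\delta$, so that scaleless integrals vanish. The complete integral converges, and is recovered at $\delta\to0$. In $\De^h$ the factors $T_0$ and $T_\kappa$ give $-\frac32(1/\delta+3)$ and $-6\kappa$. Partial fractions and the rescaling $k\to rk$ show that the full denominator of \eq{start} multiplies both results by $(1-r^{2\delta})/(1-r^2)$. For $T_0$ this yields the known recoil coefficient $-3\ln(M/m)/(1-r^2)$ \cite{book}, which fixes the normalization in \eq{start}. For $T_\kappa$ it yields zero, so the subtraction does not change the recoil correction. Thus
\beq\label{hard}
\De^h(\lambda)=\frac12\int_0^\infty\frac{L\,dL}{L+\lambda^2}\,\overline A+6\kappa,\qquad
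A(D,L)=\int\frac{d^4k}{\pi^2}K^{\delta-3}F,
\eeq
where the bar is the average over Euclidean directions of $l$.

We parametrize the virtuality by $0<\theta<\infty$ and denote $d/d\theta$ by a dot:
\begin{gather}
y=e^{-\theta},\qquad L=\frac{(1-y)^2}{y},\qquad c=L+2,\qquad S=\dot L=\sqrt{L(L+4)},\qquad \beta=\frac SL,\nonumber\\
z=\frac y{1-y},\qquad \chi=\frac y{1+y},\qquad \ell=\ln(1-y),\qquad U=\ell+2\ln(1+y).
\end{gather}

The first step is the integration over $k$. Put
\beq
I_{abj}=\int\frac{d^4k}{\pi^2}\frac{K^{\delta-a}}{D_1^bD_2^j},\qquad \eta=\frac1\delta+2\ln D,\qquad
f_n=-\int_0^\infty\frac{d\sigma}{(1+\sigma)^{n+1}(\sigma+D)} .
\eeq
Here $f_0=\ln D/(1-D)$ and $(1-D)f_n=f_{n-1}+1/n$. Terms that vanish with $\delta$ are omitted below. The two-point integrals need one Feynman parameter,
\begin{gather}
I_{ab0}=\frac{\Gamma(a+b-2-\delta)\Gamma(4-2a-b+2\delta)}{\Gamma(b)\Gamma(4-a-b+\delta)},\\
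I_{101}=1-\frac1\delta+Df_0,\qquad I_{201}=\frac{\eta+1}D+f_0,\qquad I_{301}=\frac{1-D-2\eta}{2D^3}.\nonumber
\end{gather}
A numerator $k^\alpha$ turns $I_{201}$ into $f_1P^\alpha$ and $I_{301}$ into $v_3P^\alpha$. A numerator $k^\alpha k^\beta$ turns $I_{301}$ into $t_0g^{\alpha\beta}+t_1P^\alpha P^\beta$. The coefficients are
\beq
v_3=\frac{1-2\eta}{4D^2}+\frac1{2D}+\frac{f_1}2,\qquad t_0=-\frac{2\eta+3}{8D}-\frac{f_0+f_1}4,\qquad t_1=\frac1{2D}+f_2 .
\eeq
With $h=1+t(1-t)L$ and $H=\int_0^1dt/h=2\theta/S$, the simplest integrals that contain both $D_1$ and $D_2$ are
\begin{gather}
I_{011}=1-\frac1\delta-\frac{L+4}2H,\qquad I_{021}=I_{012}=\frac H2,\nonumber\\
I_{111}=\int_0^1dt\int_0^\infty\frac{d\sigma}{(\sigma+D)(h+t\sigma)}.\label{tri}
\end{gather}
The others follow from integration by parts \cite{ct} with the vectors $k$, $p$ and $P$. For $a'=a-\delta$ the three identities read
\begin{align}
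DI_{a12}&=2(a'-1)I_{a11}+I_{a-1,2,1}+I_{a-1,1,2},\nonumber\\
2I_{a21}&=\bigl[a'I_{a+1,0,1}+I_{a02}\bigr]+(a'-1)I_{a11}-cI_{a12},\\
a'DI_{a+1,1,1}&=\bigl[a'I_{a+1,1,0}+I_{a20}\bigr]+(a'-1)I_{a11}-cI_{a21}-2I_{a12}.\nonumber
\end{align}
For $a=1,2$ the first bracket equals $\eta/D$ and $[(D-2)\eta+2-2D]/D^3$, and the second equals $-1/2$ and $1/12$. Solving the identities in the order written, we find
\begin{align}
I_{121}&=\frac{\eta-cH}{2D},\qquad I_{211}=\frac{S^2H-c\eta-c-D}{2D^2},\nonumber\\
I_{221}&=\frac{2+(c^2-2)\eta-cS^2H}{2D^3}+\frac{L+L(L+3)H-(L+1)\eta}{2D^2}-\frac1{4D},\\
2DI_{311}&=\frac{2S^4H+2c(2-S^2)\eta-c(2+S^2)}{4D^3}+\frac{2(cL-2)\eta-2LS^2H-cL+6}{4D^2}+\frac L{4D}+\frac1{12}.\nonumber
\end{align}

Now we substitute $2\omega=K-D_1$ and $2u=K+D-D_2$ in \eq{num} and cancel denominators. The terms of $A=A_\Sigma+2A_\Lambda+A_\Xi+A_{ct}$ become
\begin{align}
A_\Sigma={}&\frac3{4\delta}-\frac16+(2-L)\Bigl(\frac{I_{121}}2-4I_{221}\Bigr)+(c-E)I_{211}-2DI_{311}-\Bigl(4+\frac D2\Bigr)I_{301},\nonumber\\
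2DA_\Lambda={}&D^2I_{311}+\bigl[L^2-8L-16+(6-L)D\bigr]I_{211}+(2L-6-D)I_{111}+I_{011}\nonumber\\
&-DI_{310}-3(E-3)I_{210}-I_{110}\nonumber\\
&-2(E-6)(1-D)v_3-(L+1)I_{201}-2Ef_1-I_{101},\\
D^2A_\Xi={}&2(E^2+2-2D)f_2+2(4E^2+8+D)t_0,\nonumber\\
A_{ct}={}&\frac{3(2-L+D)}{2D}-\frac34\Bigl(\frac1\delta+3\Bigr)\biggl[\frac{4-(L-D)^2}{D^2}-\frac2D\biggr].\nonumber
\end{align}
Their sum is $A=A_{-1}/\delta+A_0$, where
\begin{align}
A_{-1}={}&\frac{S^2(7L+4)}{4D^3}-\frac{L(5L+8)}{4D^2}-\frac{5L+2}{4D}+\frac34,\label{pole}\\
A_0={}&\Bigl(\frac{2L-6}D-1\Bigr)I_{111}+\frac{(L+1)^2}2f_2+\frac{L(L+2)}2f_1-\frac{3L+4}2f_0\nonumber\\
&+H\biggl[-\frac{LS^2(7L+20)}{4D^3}+\frac{L(4L^2+11L+4)}{2D^2}+\frac{(L+3)(L-2)}{2D}\biggr]\nonumber\\
&+\ln D\biggl[\frac{S^2(7L+4)}{2D^3}-\frac{3L(3L+4)}{2D^2}-\frac{5L+2}{2D}\biggr]\nonumber\\
&-\frac{3S^2(L-12)}{8D^3}+\frac{L(35L-12)}{8D^2}+\frac{6L^2-33L-18}{8D}+\frac{15}8 .\label{fin}
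\end{align}

The second step is the angular average, with $D=L-2i\sqrt L\cos\varphi$ and the weight $(2/\pi)\sin^2\varphi$. Put $\sigma=1/\xi-L(1+\xi)$, so that $\sigma\ge0$ corresponds to $0<\xi\le z$. Then $\xi(D+\sigma)=(1-i\sqrt L\xi e^{i\varphi})(1-i\sqrt L\xi e^{-i\varphi})$. Expansion of the two factors gives
\beq
\overline{(D+\sigma)^{-\nu}}=\xi^\nu\,{}_2F_1(\nu,\nu-1;2;-L\xi^2),\qquad \overline{(D+\sigma)^{-1}}=\xi .
\eeq
Derivatives with respect to $\nu$ and $\sigma$ at $\nu=1$, $\sigma=0$ yield
\begin{gather}
\overline{D^{-1}}=z,\qquad \overline{D^{-2}}=\frac zS,\qquad \overline{D^{-3}}=\frac1{S^3},\qquad
\overline{D^{-1}\ln D}=\beta\ln(1+y)-z(1+\ln z),\nonumber\\
\overline{D^{-2}\ln D}=\frac{z(1-\ln z)-\ln(1+y)}S,\qquad
\overline{D^{-3}\ln D}=\frac{2\ln(1+y)-\ln z+y/2}{S^3}.
\end{gather}
The first three averages give $\overline{A_{-1}}=0$, so the infrared divergences cancel at every $L$. The averages of $f_n$ are integrals of rational functions of $\xi$, because $1+\sigma=(1+\xi)(1-L\xi)/\xi$:
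\beq
\overline{f_0}=\ell+z-\frac\theta L,\qquad \overline{f_1}=-z+\frac{\ell+\theta/L}{1+L},\qquad
\overline{f_2}=-\frac z2+\frac{1+y+z}{2(1+L)^2}+\frac{\ell-\theta}{(1+L)^3}.
\eeq
The denominator in \eq{tri} also factorizes, $h+t\sigma=(1+t/\xi)(1-tL\xi)$. Hence
\begin{align}
\overline{I_{111}}&=\int_0^zd\xi\,\ln\frac{1+\xi}{\xi(1-L\xi)}=z-\ell+z(1-z)\theta,\\
L\,\overline{I_{111}/D}&=\int_0^z\frac{d\xi}{1+z+\xi}\ln\frac{1+\xi}{\xi(1-L\xi)}=\theta U-2\Li_2(y)-4\Li_2(-y)\equiv J .\nonumber
\end{align}
The function $J$ vanishes at $\theta=0$ and $\theta=\infty$, and obeys $\dot J=\theta\dot U-U$ with $\dot U=z-2\chi$. Substitution of the averages in \eq{fin} gives
\begin{align}
\overline A={}&\Bigl(2-\frac6L\Bigr)J+\frac{L(L+1)}SU-(2L+3)\ell-\theta\biggl[\frac{5L}2+\frac8{L+4}-\frac{5L^2+10L+2}{2S}\biggr]\nonumber\\
&+\frac{6L+1}4-\frac{6L^2+25L+12}{4S}.
\end{align}

With $x=1-y$ in \eq{kappa}, the two terms of \eq{hard} combine into one integral with the kernel $W=S\overline A/2+6y^2$:
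\beq\label{master}
\De^h(\lambda)=\int_0^\infty d\theta\,W\frac L{L+\lambda^2},\qquad \De^h_f=\int_0^\infty d\theta\,W\,\Pi_f(L),
\eeq
\begin{align}
W={}&(L-3)\beta J+\frac{L(L+1)}2U-\Bigl(L+\frac32\Bigr)S\ell-\theta\Bigl(1+5y-\frac52y^2-8\chi\Bigr)\nonumber\\
&-\frac3{2y}+\frac14+\frac54y+\frac92y^2 .\label{W}
\end{align}
Here $\Pi_f$ is the integral of $L/(L+\lambda^2)$ with the weight in \eq{disp}, so $(\alpha/\pi)\Pi_f$ is the relative correction to the photon propagator. The same formula holds for any other spectral density. The limiting forms of the kernel are
\beq\label{lim}
W=6\ln4\theta-\frac{15}2+O(\theta\ln\theta),\qquad W=-y\Bigl(\frac32\theta+\frac74\Bigr)+O(\theta y^2)
\eeq
for $\theta\to0$ and $\theta\to\infty$. The second one shows that the ultraviolet divergences have cancelled. In the integrations we will use the decomposition, which is verified by differentiation,
\begin{gather}
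W=-3\beta J-\dot Q,\label{WQ}\\
Q=-LJ-\frac{SL}4U+\frac{L(L+3)}2\ell+\theta\Bigl(1-2y+\frac54y^2\Bigr)+\frac3{4y}+\frac78+y+\frac94y^2 .\nonumber
\end{gather}
The function $Q$ equals $39/8$ at $\theta=0$ and vanishes at infinity.

\section{Calculation of the Soft Contribution\label{soft}}

For $k\sim1$ the integrand of $\De^s$ in \eq{split} contains an explicit factor $r^2$. The region $k\sim r$, $l\sim1$ also gives $r^2$, by the low-energy theorem. A term linear in $r$ can therefore arise only from $k\sim l\sim\lambda\sim r$, and only for the electron loop. In this region we need $T$ through third order in the small momenta.

At fixed $K$, $L$, $\omega$ and $q=kl$, the denominators $D=L-2l_0$ and $D_2=D+D_1-2q$ are linear in $l_0$. Partial fractions give $F=\rho/D_2+F'$, where $F'$ has poles in $l_0$ only at $D=0$, and
\beq
\rho=\biggl[\frac{N_\Sigma}{D_1^2}+\frac{2N_\Lambda}{DD_1}+\frac{N_\Xi}{D^2}\biggr]_{D=2q-D_1,\ u=\omega+q}.
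\eeq
We count $\omega$ as a quantity of first order, and $K$, $L$, $q$ as quantities of second order. The terms of order zero and one in $\rho$ cancel, and the second order is
\beq
\rho=\frac{2(\omega^2-K)}{\omega^4}q^2+\frac{2(\omega^2-2K)}{\omega^2}q-\frac{2(K+L)(\omega^2-K)}{\omega^2}.
\eeq
It is thus enough to take $D_2=-2(l_0+\omega)+0$ in this term. In the numerator we set $L=-\lambda^2$, since terms without the photon pole are scaleless. We also set $l_0=-\omega$; the difference cancels $D_2$ and is added to $F'$. The average over directions of $\bm l$ replaces $q$ by $-\omega^2$ and $q^2$ by $\omega^4+(K+\omega^2)(\omega^2-\lambda^2)/3$. So $\rho$ turns into $\rho_0+\lambda^2\rho_1$, with
\beq
\rho_0=-\frac23\Bigl(k_4^2+\frac{2K^2}{k_4^2}\Bigr),\qquad \rho_1=\frac23\Bigl(2+\frac{3K}{k_4^2}+\frac{K^2}{k_4^4}\Bigr).
\eeq
The even part of the remaining integral $\int d^4l/[\pi^2(L+\lambda^2)D_2]$ comes from the delta function in $1/D_2$. It equals $-\pi\sqrt{\lambda^2+k_4^2}$.

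The other contributions to $T$ come from $F'$, from $T_\kappa$, and from $l\sim1$. After expansion they are homogeneous rational functions of $k$ times nonnegative powers of $\lambda$ and $\ln\lambda$. Negative powers are absent because $F'$ is no more singular than $1/D^2$. Through third order, their even parts therefore have degree at most two in $k$. The low-energy theorem forbids such terms in the expansion of $T$ at small $k$. They must then cancel the terms of degree at most two in the expansion of the square-root contribution, and this determines them:
\beq\label{Tsoft}
T=-\frac\pi4\biggl[\rho_0\Bigl(\sqrt{\lambda^2+k_4^2}-\lambda\Bigr)+\lambda^2\rho_1\Bigl(\sqrt{\lambda^2+k_4^2}-\lambda-\frac{k_4^2}{2\lambda}\Bigr)\biggr].
\eeq

This expression can be tested against the kernel. Its term linear in $\lambda$ at $k\gg\lambda$ is $(\pi\lambda/4)(K-K^2/k_4^2)$. The finite-part angular average of $K/k_4^2$ is $-2$, so the interval $\lambda\ll k\ll1$ contributes $-3\pi\lambda\ln\lambda$ to $\De^h$. The term $6\ln\theta$ in \eq{lim} gives the same result in \eq{master}.

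We insert \eq{Tsoft} in \eq{split} and take the Mellin transform in $\lambda^2$ for $0<{\rm Re}\,s<1/2$. The function that multiplies $\rho_j$ in the square brackets transforms into $|k_4|^{2s+2j+1}\Gamma(s+j)\Gamma(-s-j-\frac12)/\Gamma(-\frac12)$. The radial and angular integrals are
\beq
\int_0^\infty\frac{dk\,k^{2s}a^2}{k^2+a^2}=\frac{\pi a^{1+2s}}{2\cos\pi s},\qquad
\overline{|\cos\varphi|^{2\nu}}=\frac{\Gamma(\nu+\frac12)}{\sqrt\pi\,\Gamma(\nu+2)},
\eeq
where now $k_4=k\cos\varphi$ and $a=2r|\cos\varphi|$. We obtain
\beq\label{mellsoft}
\int_0^\infty d\lambda^2\lambda^{2s-2}\De^s(\lambda)=-\frac{3\pi^2}{16}(2r)^{1+2s}\,
\frac{(32s^3+72s^2+54s+17)\,\Gamma(s)\Gamma(2s+\frac12)}{\Gamma(s+\frac52)\Gamma(2s+4)\cos^2\pi s}.
\eeq

\section{Polarization Integrals and Results}

We begin with two checks at $\lambda=0$. Integration by parts gives $\int_0^\infty d\theta\,\beta J=\pi^2\ln2-\frac32\zeta(3)$, and then \eq{WQ} leads to
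\beq\label{eps0}
\De^{(0)}=\int_0^\infty d\theta\,W=\frac92\zeta(3)-3\pi^2\ln2+\frac{39}8 .
\eeq
This is the known one-loop muon-line coefficient \cite{eks}. The residue of \eq{mellsoft} at $s=0$ gives $\De^s(0)=-\frac{17}{12}\pi^2r$, which is the second-order correction found in \cite{egs98}.

To expand in the mass of the lepton in the loop we use the representation
\begin{gather}
\De_f^h=\int\frac{ds}{2\pi i}\,\frac{\pi}{\sin\pi s}\,\frac{\widetilde\Pi(s)\widetilde W(s)}{(2m_f)^{2s}},\qquad 0<{\rm Re}\,s<1,\qquad
\widetilde W(s)=\int_0^\infty d\theta\,WL^s,\label{MB}\\
\widetilde\Pi(s)=\int_0^1dv\,v^2\Bigl(1-\frac{v^2}3\Bigr)(1-v^2)^{s-1}=\frac{\sqrt\pi\,(s+1)\Gamma(s)}{4\,\Gamma(s+\frac52)} .\nonumber
\end{gather}
Several convergent integrals below are split into pieces that diverge at large $\theta$. The growing terms $\theta^ne^{j\theta}$ cancel between the pieces, and we quote the finite parts that remain when they are dropped. We will need
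\beq\label{basic}
\int U=0,\qquad \int\theta^2U=\frac32\zeta(4),\qquad \int\beta\theta U=\pi^2\ln2-\frac{11}2\zeta(3),\qquad \int\theta\ell=-\zeta(3),
\eeq
where the integrals are over $0<\theta<\infty$.

For the electron loop we move the contour in \eq{MB} to the left. The pole at $s=0$ gives
\beq\label{pole0}
\Bigl(\frac23\ln\frac Mm-\frac59\Bigr)\De^{(0)}+\frac13\int_0^\infty d\theta\,W\ln L .
\eeq
Consider the two terms of \eq{WQ} separately. Since $\ln L=\theta+2\ell$, we have $-\int\dot Q\ln L=\int(\beta Q-\frac{39}4z)$. This integrand is
\begin{gather}
\beta Q-\frac{39}4z=\dot Y_e+\frac52U+\theta\Bigl(\frac z2+8\chi-\frac72y-\frac54y^2\Bigr)+\frac3{8y}+1-\frac{15}8y-\frac{13}8y^2,\\
Y_e=-LJ-\frac{S(L+10)}8U+\frac{L(L+6)}4\ell .\nonumber
\end{gather}
The function $Y_e$ vanishes at $\theta=0$ and has the finite part $-55/16$ at infinity. Therefore
\beq\label{Qlog}
-\int_0^\infty d\theta\,\dot Q\ln L=\frac{3\pi^2}4-\frac{165}{16}.
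\eeq
For the other term, integration by parts gives
\begin{align}
\int_0^\infty d\theta\,\beta J\ln L&=\frac12\int_0^1dy\,(2\ell-\ln y)^2\Bigl(\frac Uy+\frac{\ln y}{1-y}-\frac{2\ln y}{1+y}\Bigr)\nonumber\\
&=-\frac{11\pi^4}{72}+8a_4+\frac13\ln^42+\frac23\pi^2\ln^22,\qquad a_4=\Li_4(\tfrac12).\label{Jlog}
\end{align}
Each of the first two terms in the last parentheses contributes $-6\zeta(4)$. All integrals here are standard (see, e.g., \cite{dd}), and the least elementary ones are
\begin{gather*}
\int_0^1\frac{dy}y\,\ell\,(\ell-\ln y)\ln(1+y)=\frac{17}{16}\zeta(4),\qquad
\int_0^1dy\,\frac{\ell^2\ln y}{1+y}=\frac{11}4\zeta(4)-6a_4-\frac{\ln^42}4,\\
\int_0^1dy\,\frac{\ell\ln^2y}{1+y}=\zeta(4)-4a_4+\frac{\pi^2\ln^22}6-\frac{\ln^42}6 .
\end{gather*}
Equations (\ref{eps0}), (\ref{Qlog}) and (\ref{Jlog}) give the nonlogarithmic part of \eq{pole0},
\begin{align}
C_e&=\frac{11\pi^4}{72}-8a_4-\frac13\ln^42-\frac23\pi^2\ln^22-\frac52\zeta(3)+\frac53\pi^2\ln2+\frac{\pi^2}4-\frac{295}{48}\nonumber\\
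&=12.222152\ldots\label{Ce}
\end{align}

The next singularity in \eq{MB} is at $s=-1/2$. By \eq{lim}, the singular part of $\widetilde W$ there is $-6/(2s+1)^2+(12\ln2-\frac{15}2)/(2s+1)$. The rest of the integrand has the value $\pi^2r/2$ and the logarithmic derivative $3-4\ln2-2\ln r$. The residue is
\beq\label{hardr}
-\pi^2r\Bigl(\frac32\ln\frac Mm-6\ln2+\frac{33}8\Bigr).
\eeq
The remaining poles give $r^2$ and higher powers, up to logarithms.

The soft part is of the same order as \eq{hardr}. We invert \eq{mellsoft} and integrate over $v$, which replaces $\lambda^{-2s}$ by $(2r)^{-2s}\widetilde\Pi(s)$. This gives
\begin{gather}
\De_e^s=-\frac{3\pi^{5/2}r}{32}\int\frac{ds}{2\pi i}\frac{g(s)}{\cos^2\pi s},\\
g(s)=\frac{(s+1)(32s^3+72s^2+54s+17)\,\Gamma^2(s)\Gamma(2s+\frac12)}{\Gamma^2(s+\frac52)\Gamma(2s+4)} .\nonumber
\end{gather}
Since $g(s)$ decreases as $s^{-9/2}$, the contour can be closed on the double poles to the right,
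\beq\label{Cs}
\De_e^s=-\pi^2rC_s,\qquad C_s=-\frac3{32\pi^{3/2}}\sum_{n=0}^\infty g'\bigl(n+\tfrac12\bigr)=0.28306 .
\eeq
The first four terms of $C_s$ are $0.279039$, $0.003522$, $0.000377$ and $0.000080$. The Euler--Maclaurin formula gives $0.000042$ for the rest. The complete electron-loop contribution is
\beq\label{rese}
\De_e=\Bigl(3\zeta(3)-2\pi^2\ln2+\frac{13}4\Bigr)\ln\frac Mm+C_e
-\pi^2\frac mM\Bigl(\frac32\ln\frac Mm-6\ln2+\frac{33}8+C_s\Bigr),
\eeq
up to terms of order $r^2$ times powers of $\ln r$.

For the muon loop there is no term linear in $r$, and we use \eq{master} directly with
\beq
\Pi_\mu=-\frac59+\frac4{3L}+\frac13\Bigl(1-\frac2L\Bigr)\beta\theta,\qquad \dot\Pi_\mu=\frac\beta3-\frac{2\beta}L+\frac{4\theta}{L^2}.
\eeq
The dilogarithms are removed from the integrand by the total derivative of
\begin{gather}
Y_\mu=-Q\Pi_\mu-GJ+\Bigl[\frac{4\theta}{3L}-\frac{2\beta}3-\frac{S(L-2)}{24}\Bigr]U+\Bigl[\frac{L^2}{12}-\frac L2-3\beta\theta+6\Bigr]\ell,\\
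G=\frac{\theta^2}2+\Bigl(\frac4{3L}-\frac{11}3\Bigr)\beta\theta-\frac8{3L}+\frac L3+\frac{64}9,\qquad \dot G=3\beta\Pi_\mu+L\dot\Pi_\mu .\nonumber
\end{gather}
Indeed,
\beq\label{mured}
W\Pi_\mu=\dot Y_\mu+\biggl[\Bigl(\frac83\beta\theta-\frac{\theta^2}2-\frac{95}{18}\Bigr)U+\frac{\theta^3}2\dot U+2\theta\ell\biggr]+\theta^2X_2+\theta X_1+X_0,
\eeq
where
\begin{align*}
X_2&=\frac{11}3z^4+\frac43z^3-\frac{14}3z^2+\frac{11}3z,\\
X_1&=\frac{39}2z^4+15z^3+19z^2+\frac{97}9z-\frac{122}9\chi+\frac43y-\frac5{12}y^2,\\
X_0&=-\frac{39}2z^3-\frac{107}{12}z^2-\frac{47}3z+\frac1{8y}+\frac13+\frac{11}8y-\frac{13}{24}y^2 .
\end{align*}
The function $Y_\mu$ vanishes at $\theta=0$ and has the finite part $17/48$ at infinity. By \eq{basic}, the square bracket in \eq{mured} integrates to $-3\zeta(4)+\frac83\pi^2\ln2-\frac{50}3\zeta(3)$. In the last three terms we insert a factor $\theta^\varepsilon$, expand $z^n$ and $\chi$ in powers of $y$, and integrate term by term. This produces zeta functions whose poles at $\varepsilon=0$ cancel, leaving $12\zeta(3)-\frac{349}{108}\pi^2+\frac{191}9$. The sum is
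\beq\label{resmu}
\De_\mu=-\frac{\pi^4}{30}-\frac{14}3\zeta(3)+\frac83\pi^2\ln2-\frac{349\pi^2}{108}+\frac{3107}{144}\approx-0.930721 .
\eeq

For the tau loop we move the contour in \eq{MB} to the right. Near $s=1$,
\beq\label{near1}
\widetilde W(s)=-\frac3{2(s-1)^2}+\frac7{4(s-1)}+\frac{2\pi^2}3-\frac{25}3+O(s-1).
\eeq
The poles follow from \eq{lim}. The constant is the finite part of $\int WL$, which is read off from
\begin{gather*}
WL=\dot Y_\tau+2U+\theta\Bigl(\frac1{2y}-\frac32-\frac94y+\frac{y^2}2-\frac54y^3+8\chi\Bigr)
+\frac1{2y^2}+\frac{29}{24y}+\frac{79}{24}y-\frac76y^2-\frac{11}6y^3,\\
Y_\tau=-LQ-\Bigl(\frac{L^2}2+3L\Bigr)J-\frac{S(S^2+12)}{12}U+\Bigl(\frac{L^3}6+\frac{3L^2}4\Bigr)\ell .
\end{gather*}
Here $Y_\tau$ vanishes at $\theta=0$ and has the finite part $-173/24$ at infinity. The pole at $s=1$ gives, at leading order in $M^2/m_\tau^2$,
\beq\label{restau}
\De_\tau=-\frac{M^2}{15m_\tau^2}\Bigl(\frac34\ln^2\frac{m_\tau^2}{M^2}+\frac{28}5\ln\frac{m_\tau^2}{M^2}+\frac{12619}{600}-\frac{2\pi^2}3\Bigr)\approx-0.0165 .
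\eeq

\begin{table}[tbh]
\caption{Contributions to $\De$ for $M/m=206.76828$ and $m_\tau/M=16.818$\label{tab}}
\begin{ruledtabular}
\begin{tabular}{lcc}
&Ref.~\cite{es09}&This work\\
\hline
Electron loop, logarithm&$-36.3935$&$-36.3935$\\
Electron loop, constant&$12.227(2)$&$12.222152$\\
Electron loop, term linear in $m/M$&&$-0.3936$\\
Muon loop&$-0.9307$&$-0.930721$\\
Tau loop&&$-0.0165$\\
\hline
Sum&$-25.097$&$-25.512$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The results are compared with \eq{old} in Table~\ref{tab}. Our derivation does not use the parametric integrals of \cite{es09}, so the agreement of $\De_\mu$ in all four published digits is an independent test of the kernel. The exact constant $C_e$ lies $0.005$ below the numerical value, about $2.4$ times the quoted uncertainty. We have not traced the source of this small difference. The term linear in $m/M$ is much more important, because it carries the factor $\pi^2\ln(M/m)$. We did not calculate the terms of order $r^2$ in $\De$; a rough measure of their size is $r^2\ln^3(M/m)\approx0.004$.

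At $Z=1$ the electron and muon loops together contribute
\begin{align}
\Delta E=\biggl\{&\Bigl(3\zeta(3)-2\pi^2\ln2+\frac{13}4\Bigr)\ln\frac Mm+\frac{43\pi^4}{360}-8\,\Li_4\bigl(\tfrac12\bigr)-\frac13\ln^42-\frac23\pi^2\ln^22\nonumber\\
&-\frac{43}6\zeta(3)+\frac{13}3\pi^2\ln2-\frac{161\pi^2}{54}+\frac{1111}{72}\nonumber\\
&-\pi^2\frac mM\Bigl(\frac32\ln\frac Mm+0.24918\Bigr)\biggr\}\frac{\alpha^3}{\pi^3}\frac mME_F ,
\end{align}
where the mass-independent terms add up to $11.291431\ldots$. With the tau loop included, the contribution to HFS is $-6.89$~Hz, which is $0.11$~Hz below the value given by \eq{old}. This shift is small compared with the estimate of $70$~Hz for all uncalculated terms \cite{accuracy}. Equations (\ref{master}) and (\ref{W}) also reduce multiloop and hadronic insertions in the same photon to a single integration at leading order in $m/M$.

\begin{thebibliography}{99}

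\bibitem{book} M.~I.~Eides, H.~Grotch, and V.~A.~Shelyuto, Phys. Rep. {\bf 342}, 63 (2001); {\it Theory of Light Hydrogenic Bound States} (Springer, Berlin, 2007).

\bibitem{accuracy} M.~I.~Eides, Phys. Lett. B {\bf 795}, 113 (2019), arXiv:1812.10881.

\bibitem{es09} M.~I.~Eides and V.~A.~Shelyuto, {\it Radiative-Recoil Corrections to Hyperfine Splitting: Polarization Insertions in the Muon Factor}, arXiv:0909.0558.

\bibitem{es14} M.~I.~Eides and V.~A.~Shelyuto, Phys. Rev. D {\bf 90}, 113002 (2014), arXiv:1410.2930.

\bibitem{ske} V.~A.~Shelyuto, S.~G.~Karshenboim, and S.~I.~Eidelman, Phys. Rev. D {\bf 97}, 053001 (2018).

\bibitem{es15} M.~I.~Eides and V.~A.~Shelyuto, Phys. Rev. D {\bf 92}, 013010 (2015), arXiv:1506.00175.

\bibitem{adkins} G.~S.~Adkins, A.~Kovats-Bernat, E.~Mitchell, and A.~V.~Turan, arXiv:2611.25154.

\bibitem{eks} M.~I.~Eides, S.~G.~Karshenboim, and V.~A.~Shelyuto, Phys. Lett. B {\bf 202}, 572 (1988); Ann. Phys. (N.Y.) {\bf 205}, 291 (1991).

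\bibitem{egs98} M.~I.~Eides, H.~Grotch, and V.~A.~Shelyuto, Phys. Rev. D {\bf 58}, 013008 (1998), arXiv:hep-ph/9801384.

\bibitem{bs} M.~Beneke and V.~A.~Smirnov, Nucl. Phys. B {\bf 522}, 321 (1998).

\bibitem{lr} M.~J.~Levine and R.~Roskies, Phys. Rev. D {\bf 9}, 421 (1974).

\bibitem{lpr} B.~E.~Lautrup, A.~Peterman, and E.~de~Rafael, Phys. Rep. {\bf 3}, 193 (1972).

\bibitem{blp} E.~Balzani, S.~Laporta, and M.~Passera, arXiv:2112.05704; A.~V.~Nesterenko, arXiv:2112.05009.

\bibitem{ct} K.~G.~Chetyrkin and F.~V.~Tkachov, Nucl. Phys. B {\bf 192}, 159 (1981).

\bibitem{dd} A.~Devoto and D.~W.~Duke, Riv. Nuovo Cimento {\bf 7}, No.~6, 1 (1984).

\end{thebibliography}

\end{document}
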